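\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor}
\usepackage[centertableaux]{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\bbb}{\mathsf{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\svt}{SV}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[K-crystals from the last column]{K-crystals for rectangular shapes from the last column}
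\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Pechenik and T.~Scrimshaw proved that the set-valued tableaux of a rectangular shape form a K-crystal, whose K-Demazure crystals consist of flagged tableaux. We give a short proof of this theorem. We show that the K-crystal operators may be taken simply to add or delete a letter in the last column, and we verify all of the axioms by one induction along an arbitrary reduced word. The same proof applies to the original operators of Pechenik and Scrimshaw.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Schubert classes in the K-theory of a Grassmannian are represented by symmetric Grothendieck polynomials, which A.~Buch~\cite{Buch02} expressed as sums over set-valued tableaux. Just as Demazure characters interpolate between a monomial $\xx^{\lambda}$ and a Schur polynomial, the polynomials $L_{w\lambda}$ of A.~Lascoux~\cite{Lascoux01} interpolate between $\xx^{\lambda}$ and a symmetric Grothendieck polynomial. M.~Kashiwara~\cite{K93} realized Demazure characters by subsets of crystals, and it is natural to ask for the same in K-theory.

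To this end, C.~Monical, O.~Pechenik, and T.~Scrimshaw~\cite{MPS21} made set-valued tableaux into a $U_q(\fsl_n)$-crystal and looked for additional operators $e_i^K, f_i^K$ that would cut out subsets with characters $L_{w\lambda}$. They found such a \emph{K-crystal} structure for rows and columns and conjectured one for every rectangle. Pechenik and Scrimshaw proved this conjecture in~\cite[Thm.~3.9]{PS22}, identifying the subsets as sets of flagged tableaux. Their operators are defined by a bracketing rule together with a ``bridging'' condition. Their argument passes through a decomposition into $i$-K-strings, a normal form for Grassmannian permutations, a nested induction modeled on the one-row case, and J.~Stembridge's results on fully commutative elements~\cite{Stembridge96}.

Later work has treated Lascoux polynomials of all shapes by other means. V.~Buciumas, T.~Scrimshaw, and K.~Weber~\cite{BSW20} used solvable lattice models. T.~Yu~\cite{Yu23} used right keys and new operators $e_i, f_i$, which in general do not form a $U_q(\fsl_n)$-crystal (see also~\cite{MS26}). Neither approach constructs K-crystal operators on the crystal of~\cite{MPS21}.

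Our main result is a short proof of the Pechenik--Scrimshaw theorem. It rests on the observation that an $i+1$ in the last column has no later column to be bracketed with. If raising a tableau by $e_i$ leaves an $i+1$ that violates the next flag, then this $i+1$ shares a box of the last column with an $i$, and $e_i^K$ need only delete it. Taking this as the definition of $e_i^K$ removes bracketing and bridging from the construction. It also gives an inductive step that is valid at every letter of every reduced word, so that strings, normal forms, and commutation relations are not needed. The only theorem about tableaux that we quote is the existence of the underlying crystal.

The characters are computed by a classical device, which we give in full. One groups tableaux according to the positions of the letters $i$ and $i+1$, following E.~Bender and D.~Knuth~\cite{BK72} (see~\cite{IS14} for set-valued tableaux). M.~Wachs~\cite{Wachs85} and T.~Matsumura~\cite[\S2.2]{Matsumura19} used this grouping to apply divided differences to flagged tableaux, and Lemma~\ref{lemma:character} adapts their argument. The resulting formula is not new; besides~\cite{PS22}, see~\cite{MS19,RS95} for closely related results.

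Section~\ref{sec:background} fixes notation. Section~\ref{sec:rectangles} defines the last-column operators and proves the theorem. Section~\ref{sec:bridged}, which is not needed for that proof, checks that the operators of~\cite{PS22} are covered as well.

\section{Background}
\label{sec:background}

Write $[m] = \{1, \dotsc, m\}$. Throughout, $\lambda = s^r$ is a rectangle with $r$ rows and $s$ columns, drawn in English notation, where $1 \leq r \leq n$ and $s \geq 1$. The index $i$ always lies in $[n-1]$.

\subsection{Symmetric groups}

Let $s_i \in S_n$ be the transposition of $i$ and $i+1$, let $\ell$ be the length function, and let $w_0$ be the longest element. Since $\ell$ counts inversions,
\begin{equation}
\label{eq:length}
\ell(s_i v) > \ell(v) \quad \Longleftrightarrow \quad v^{-1}(i) < v^{-1}(i+1).
\end{equation}
We put $w[r] = \{w(1), \dotsc, w(r)\}$. Viewing $\lambda$ as a vector in $\ZZ^n$, this is the set of nonzero positions of $w\lambda$.

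\subsection{Set-valued tableaux and their crystal}

A \defn{set-valued tableau} assigns a nonempty subset of $[n]$ to each box of $\lambda$, so that every letter is at most all letters in the box to its right and less than all letters in the box below it. These tableaux form the set $\svt^n(\lambda)$. The \defn{weight} $\wt(T)$ is the product of $x_k$ over all occurrences of letters $k$ in $T$. The \defn{$\beta$-character} of $X \subseteq \svt^n(\lambda)$ is
\[
\ch_{\beta} X = \sum_{T \in X} \beta^{\deg \wt(T) - rs} \wt(T).
\]

Fix $i$. A column has sign $+$ if it contains $i$ but not $i+1$, and sign $-$ if it contains $i+1$ but not $i$. Reading from left to right, each $+$ cancels with the nearest uncanceled $-$ to its left, if there is one. If every $-$ is canceled, then $e_i T = 0$. Otherwise, let $\bbb$ be the box containing $i+1$ in the column of the leftmost uncanceled $-$. To form $e_i T$, insert $i$ into $\bbb$ and delete one $i+1$, taken from the left neighbor of $\bbb$ if possible and from $\bbb$ if not.

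\begin{thm}[{\cite[Thm.~3.9]{MPS21}}]
\label{thm:crystal}
The maps $e_i$ are the raising operators of a $U_q(\fsl_n)$-crystal structure on $\svt^n(\lambda)$. In particular, they take values in $\svt^n(\lambda) \sqcup \{0\}$, and the lowering operators satisfy $f_i U = T$ if and only if $e_i T = U$, for $T, U \in \svt^n(\lambda)$.
\end{thm}

\subsection{Lascoux polynomials}

The \defn{Demazure--Lascoux operator} $\varpi_i$ on the ring $\ZZ[\beta][x_1, \dotsc, x_n]$ is
\[
\varpi_i f = \frac{x_i (1 + \beta x_{i+1}) f - x_{i+1} (1 + \beta x_i)\, s_i f}{x_i - x_{i+1}},
\]
where $s_i$ exchanges $x_i$ and $x_{i+1}$. It commutes with multiplication by $s_i$-invariant polynomials. Summing two geometric series gives, for $m \geq 0$,
\begin{equation}
\label{eq:one_row}
g_m := \varpi_i x_i^m = \sum_{p+q=m} x_i^p x_{i+1}^q + \beta x_i x_{i+1} \sum_{p+q=m-1} x_i^p x_{i+1}^q,
\end{equation}
where $p, q \geq 0$. Thus $g_m$ is $s_i$-invariant, and $\varpi_i 1 = 1$.

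Let $\lfloor w \rfloor$ be the shortest permutation with $\lfloor w \rfloor \lambda = w\lambda$. The \defn{Lascoux polynomial} is $L_{w\lambda} = \varpi_{i_1} \dotsm \varpi_{i_k} \xx^{\lambda}$, where $\xx^{\lambda} = (x_1 \dotsm x_r)^s$ and $s_{i_1} \dotsm s_{i_k}$ is any reduced expression for $\lfloor w \rfloor$.

\subsection{K-crystals}

Suppose that $B = \svt^n(\lambda)$ is given further operators $e_i^K, f_i^K \colon B \to B \sqcup \{0\}$, with $e_i^K$ nilpotent. Define
\[
\rho_i = (e_i^K)^{\max} e_i^{\max} \colon B \to B,
\]
where $\psi^{\max}$ applies $\psi$ as many times as possible (perhaps none) without reaching $0$. Following~\cite[\S2.4]{PS22}, we call $B$ a (connected) \defn{K-crystal} if the following hold.
\begin{itemize}
\item[(K.1)] Exactly one $u \in B$ is sent to $0$ by all $e_i$ and $e_i^K$, and every element of $B$ can be reached from $u$ by crystal and K-crystal operators.
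\item[(K.2)] For $w \in S_n$, the \defn{K-Demazure crystal}
\[
B_w = \{T \in B \mid \rho_{i_k} \dotsm \rho_{i_1} T = u\}
\]
is the same for all reduced expressions $w = s_{i_1} \dotsm s_{i_k}$, and $B_{w_0} = B$.
\item[(K.3)] For all $w \in S_n$, we have $\ch_{\beta} B_w = L_{w\lambda}$.
\end{itemize}
Two more properties are singled out as desirable in~\cite{PS22}: that $e_i^K$ and $f_i^K$ be mutually inverse, and that $f_i^K$ multiply the weight by $x_{i+1}$. Our operators will have both.

\section{K-crystals for rectangular shapes}
\label{sec:rectangles}

Call a box \defn{double} (for $i$) if it contains both $i$ and $i+1$.

\begin{dfn}
\label{def:operators}
Let $T \in \svt^n(\lambda)$.
\begin{description}
\item[\defn{$f_i^K$}] If the last column of $T$ contains $i$ but not $i+1$, add $i+1$ to the box of that column containing $i$. Otherwise $f_i^K T = 0$.
\item[\defn{$e_i^K$}] If the last column of $T$ has a double box, delete $i+1$ from that box. Otherwise $e_i^K T = 0$.
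\end{description}
\end{dfn}

The results are set-valued tableaux. For $e_i^K$ this is clear. For $f_i^K$, the altered box has no right neighbor, and the letters below it exceed $i$ and differ from $i+1$. The following properties are immediate, and they are all that we will use.
\begin{itemize}
\item[(P.1)] If $e_i^K T \neq 0$, then it arises from $T$ by deleting $i+1$ from a double box.
\item[(P.2)] If $e_i T = 0$ and the last column of $T$ has a double box, then $e_i^K$ deletes $i+1$ from that box.
\item[(P.3)] For $T, U \in \svt^n(\lambda)$, we have $e_i^K T = U$ if and only if $f_i^K U = T$.
\end{itemize}

For $A = \{a_1 < \dots < a_r\} \subseteq [n]$, define the set of \defn{flagged tableaux}
\[
F(A) = \{T \in \svt^n(\lambda) \mid \text{for each $j$, all letters in row $j$ of $T$ are at most $a_j$}\}.
\]
We say that $i$ is \defn{admissible} for $A$ if $i+1 \in A$ implies $i \in A$. In that case, either $s_i A = A$, or $s_i A$ arises from $A$ by raising one element $a_j = i$ to $i+1$.

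A row bound other than $i$ is satisfied by both of the letters $i, i+1$ or by neither. So our first lemma says that $F(s_i A)$ does not distinguish between these letters.

\begin{lemma}
\label{lemma:bounds}
If $i$ is admissible for $A$, then $F(s_i A)$ is defined by those of its row bounds that differ from $i$.
\end{lemma}

\begin{proof}
Suppose that row $j$ has bound $i$. By admissibility, $s_i A$ also contains $i+1$, so row $j+1$ has bound $i+1$. This implies the bound on row $j$, because every box of row $j$ has a box below it.
\end{proof}

\begin{lemma}
\label{lemma:raising}
If $i$ is admissible for $A$, then $\rho_i^{-1}\bigl(F(A)\bigr) = F(s_i A)$.
\end{lemma}

\begin{proof}
Each of $e_i$ and $e_i^K$ deletes an $i+1$ and either inserts or retains an $i$ in the same row. By Lemma~\ref{lemma:bounds}, neither changes whether a tableau lies in $F(s_i A)$. This settles the case $s_i A = A$.

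Now let $a_j = i$ and $i+1 \notin A$. Then $F(A)$ consists of the tableaux in $F(s_i A)$ that have no $i+1$ in the last box $\bbb$ of row $j$. So it remains to show that $\rho_i T$ has no $i+1$ in $\bbb$ when $T \in F(s_i A)$. Put $U = e_i^{\max} T \in F(s_i A)$. Since $e_i^K$ only deletes letters, we may assume that $U$ has $i+1$ in $\bbb$. A sign $-$ in the last column cannot be canceled, and $e_i U = 0$, so the last column of $U$ also contains $i$. The rows above $\bbb$ have bounds less than $i$, so this $i$ lies in $\bbb$. By (P.2), $e_i^K$ deletes $i+1$ from~$\bbb$.
\end{proof}

\begin{lemma}
\label{lemma:character}
If $i$ is admissible for $A$, then $\varpi_i \ch_{\beta} F(A) = \ch_{\beta} F(s_i A)$.
\end{lemma}

\begin{proof}
Call two tableaux equivalent if they give the same filling by sets when every $i+1$ is replaced by $i$. By Lemma~\ref{lemma:bounds}, $F(s_i A)$ is a union of equivalence classes. Since it contains $F(A)$, it suffices to prove that
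\begin{equation}
\label{eq:class}
\varpi_i \ch_{\beta}\bigl(\mcC \cap F(A)\bigr) = \ch_{\beta} \mcC
\end{equation}
for each class $\mcC \subseteq F(s_i A)$.

Call a box \emph{active} if it meets $\{i, i+1\}$. A member of $\mcC$ is specified by choosing a nonempty subset of $\{i, i+1\}$ for each active box. Comparisons with other letters do not depend on these choices, so the only constraints are between active boxes. If a column has more than one active box, then it has exactly two: an \emph{upper} box, forced to receive $\{i\}$, directly above a \emph{lower} box, forced to receive $\{i+1\}$. Call the remaining active boxes \emph{free}.

The active boxes of a row are consecutive. An active box to the left of an upper box is upper, since the letters directly below it lie in the interval $(i, i+1]$. Likewise, an active box to the right of a lower box is lower, since the letters directly above it lie in $[i, i+1)$. Each row therefore has its upper, free, and lower boxes in that order, and the free boxes of different rows are filled independently. The $m_t$ free boxes of row $t$ receive some copies of $\{i\}$, then at most one $\{i, i+1\}$, then some copies of $\{i+1\}$. By~\eqref{eq:one_row},
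\[
\ch_{\beta} \mcC = M g_{m_1} \dotsm g_{m_r},
\]
where the monomial $M$ accounts for the forced letters and the letters other than $i, i+1$. It is $s_i$-invariant, because upper and lower boxes come in pairs.

If $s_i A = A$, then~\eqref{eq:class} holds because $\ch_{\beta} \mcC$ is $s_i$-invariant. Otherwise, let $a_j = i$. The rows above row $j$ have bounds less than $i$, so row $j$ has no lower box. Hence a member of $\mcC$ lies in $F(A)$ exactly when all free boxes of row $j$ receive $\{i\}$, and
\[
\ch_{\beta}\bigl(\mcC \cap F(A)\bigr) = x_i^{m_j} \cdot M \prod_{t \neq j} g_{m_t}.
\]
All factors but the first are $s_i$-invariant, so~\eqref{eq:class} follows from $\varpi_i x_i^{m_j} = g_{m_j}$.
\end{proof}

\begin{ex}
Take $\lambda = 3^2$, $A = \{1,4\}$, and $i = 1$. The map $\rho_1$ carries the following tableau from $F(\{2,4\})$ into $F(\{1,4\})$:
\[
\ytableausetup{boxsize=1.7em}
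\ytableaushort{1{1,\!2}2,23{3,\!4}}
\; \xrightarrow{\ e_1\ } \;
\ytableaushort{11{1,\!2},23{3,\!4}}
\; \xrightarrow{\ e_1^K\ } \;
\ytableaushort{111,23{3,\!4}}\,.
\]
These tableaux belong to one class, in which the first column is forced and the first row has two free boxes. The class has $\beta$-character $M g_2$, where $M = \beta x_1 x_2 x_3^2 x_4$. Its only member in $F(A)$ is the last tableau, which contributes $M x_1^2$.
\end{ex}

We now obtain~\cite[Thm.~3.9]{PS22}, together with the description of the K-Demazure crystals in~\cite[Lemma~3.8]{PS22}.

\begin{thm}
\label{thm:main}
Let $\lambda = s^r$. The operators of Definition~\ref{def:operators}, or any operators satisfying \textup{(P.1)--(P.3)}, make $\svt^n(\lambda)$ a K-crystal. For every $w \in S_n$, we have
\[
B_w = F(w[r]) \qquad \text{and} \qquad L_{w\lambda} = \ch_{\beta} F(w[r]).
\]
\end{thm}

\begin{proof}
Let $u$ be the tableau with $\{j\}$ in every box of row $j$. Since columns strictly increase, $F([r]) = \{u\}$ and $F(w_0[r]) = \svt^n(\lambda)$. We claim that for every reduced expression $w = s_{i_1} \dotsm s_{i_k}$,
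\begin{equation}
\label{eq:induction}
\{T \mid \rho_{i_k} \dotsm \rho_{i_1} T = u\} = F(w[r]),
\qquad
\varpi_{i_1} \dotsm \varpi_{i_k} \xx^{\lambda} = \ch_{\beta} F(w[r]).
\end{equation}
This is clear for $k = 0$. For $k > 0$, put $i = i_1$ and $v = s_{i_2} \dotsm s_{i_k}$. If $i+1 \in v[r]$, then $v^{-1}(i) < v^{-1}(i+1) \leq r$ by~\eqref{eq:length}. So $i$ is admissible for $v[r]$, and Lemmas~\ref{lemma:raising} and~\ref{lemma:character} carry the two identities from $v$ to $w$.

The right-hand sides of~\eqref{eq:induction} depend only on the set $w[r]$, which is the same for $w$ and $\lfloor w \rfloor$. This gives (K.2), (K.3), and the stated formulas.

For (K.1), note that $u$ has no sign $-$ and no double box, so all $e_i$ and $e_i^K$ send it to $0$. By~\eqref{eq:induction} for $w_0$, every tableau is carried to $u$ by a sequence of operators $e_i$ and $e_i^K$. Hence no other tableau is sent to $0$ by all of them. Reversing the sequence by Theorem~\ref{thm:crystal} and (P.3), we reach every tableau from $u$.
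\end{proof}

\section{The Pechenik--Scrimshaw operators}
\label{sec:bridged}

In this section, we check that Theorem~\ref{thm:main} applies to the operators of~\cite[Def.~3.3]{PS22}, which can be phrased as follows.

\begin{dfn}
\label{def:bridged}
A column of $T$ is \defn{exposed} if it has an uncanceled $+$, or if it has a double box and does not lie between the two columns of a canceled pair. (Such a double box is called \emph{unbridged} in~\cite{PS22}.) If $e_i T \neq 0$ or no column is exposed, then $e_i^K T = f_i^K T = 0$. Otherwise, consider the rightmost exposed column.
\begin{itemize}
\item If it has sign $+$, then $f_i^K$ adds $i+1$ to its box containing $i$, and $e_i^K T = 0$.
\item If it has a double box, then $e_i^K$ deletes $i+1$ from that box, and $f_i^K T = 0$.
\end{itemize}
\end{dfn}

\begin{prop}
The operators of Definition~\ref{def:bridged} take values in $\svt^n(\lambda) \sqcup \{0\}$ and satisfy \textup{(P.1)--(P.3)}.
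\end{prop}

\begin{proof}
Property (P.1) is part of the definition, and (P.2) holds because the last column does not lie between two others.

Suppose that $e_i T = 0$, so every $-$ is eventually canceled. Then a column with a $+$ or a double box is exposed exactly when, reading from left to right, we reach it with no $-$ waiting to be canceled. Switching an exposed column between these two types therefore changes neither the canceled pairs nor the set of exposed columns. This gives (P.3), provided that $f_i^K$ produces set-valued tableaux.

Let $f_i^K$ add $i+1$ to the box $\bbb$. As the column of $\bbb$ had no $i+1$, the only possible violation is an $i$ in the right neighbor $\bbb'$ of $\bbb$. Suppose there is one. No $-$ is waiting at the column of $\bbb'$, yet this column is not exposed, so it has $i+1$ in the box below $\bbb'$. The letters directly below $\bbb$ then lie in $(i, i+1]$, contradicting the sign $+$ of their column.
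\end{proof}

\begin{remark}
The two families of operators have the same K-Demazure crystals, but they are different. For the tableau with rows $1\,2$ and $3\,4$, the operator $f_2^K$ of Definition~\ref{def:operators} adds a $3$ to the upper right box, whereas that of Definition~\ref{def:bridged} gives $0$. The bracketing in Definition~\ref{def:bridged} serves to arrange the edges of each color into the $i$-K-strings of~\cite{MPS21,PS22}, a feature that the K-crystal axioms do not require.
\end{remark}

\end{document}
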